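\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Span}{\operatorname{Span}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cusp}{\mathcal{N}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\sz}[1]{\langle #1\rangle}

\begin{document}

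\title[Bounding entropy using canonical polygons]
{Bounding entropy for diagonal flows on $\SL_d(\R)/\SL_d(\Z)$ using canonical polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mor bounded the entropy of a probability measure on $\SL_d(\R)/\SL_d(\Z)$, invariant under a diagonal element, by a sum over the parabolic regions of the cusp, with each term corrected by an arbitrary linear functional. We give a short proof of this theorem. We partition the cusp using a shifted Harder--Narasimhan polygon. The functional then averages out by convexity, and the entropy is bounded by a one-step inequality of Ruelle type. No coding of trajectories is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation and background}
An invariant measure of a diagonal flow on the space of lattices cannot have large entropy if most of its mass is high in the cusp. This was made quantitative by Einsiedler, Lindenstrauss, Michel and Venkatesh~\cite{ELMV} for $\SL_2$, and by Einsiedler, Kadyrov and Pohl~\cite{EKP} in real rank one. Flows with two eigenvalues were treated by Einsiedler and Kadyrov~\cite{EK} for $\SL_3$, and by Kadyrov, Kleinbock, Lindenstrauss and Margulis~\cite{KKLM} for $\SL_d$.

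Mor~\cite{Mor} proved a bound which holds for every diagonal flow and distinguishes between the parabolic regions of the cusp. It contains a free linear functional, which he optimized in~\cite{Mor2}. The main difficulty is to assign a parabolic subgroup to each moment of a trajectory so that the functional averages out. In~\cite{Mor} this is achieved by a coding of trajectories, built by induction over $d$ scales. The codings are then counted, and the set of points with a given coding is covered by Bowen balls in a second induction.

In this paper we attach the parabolic subgroup to a single lattice, by taking a convex hull. The convex hull is a minimum, and the averaging of the functional is the first-order condition at this minimum. It remains to estimate the expansion of one fixed power of the time-one map.

The convex hull in question is the canonical (Harder--Narasimhan) polygon of Stuhler~\cite{Stu} and Grayson~\cite{Gra}, shifted by a concave function. Such shifts are familiar from Arthur's truncation~\cite{Art,Cas,Laf} and from the height functions of Eskin, Margulis and Mozes~\cite{EMM}. Canonical polygons were used in homogeneous dynamics by Breuillard and de Saxc\'e~\cite{BdS}, de Saxc\'e~\cite{dS} and Solan~\cite{Sol}. Our entropy inequality combines Ruelle's argument~\cite{Rue} with a device from Misiurewicz's proof of the variational principle~\cite{Mis}. Two steps follow ideas of Mor: the averaging in Proposition~\ref{prop:bad} (compare \cite[Proposition~3.17]{Mor}), and the factorization and volume count in Lemma~\ref{lem:cover} (compare \cite[Lemma~6.1 and Proposition~6.2]{Mor}). We prove both in full, and no result of~\cite{Mor} is used in the proofs.

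\subsection{Settings}
Let $d\geq2$, $G=\SL_d(\R)$, $\Gamma=\SL_d(\Z)$, and view $X=G/\Gamma$ as the space of unimodular lattices. Let $A$ be the group of positive diagonal matrices in $G$. For $a\in A$ write $a=\exp\alpha$ with $\alpha=\diag(\alpha_1,\dots,\alpha_d)$. Put $\|\alpha\|=\max_i|\alpha_i|$, and give $\Lie(A)^*$ the dual norm.

Let $\cP$ be the set of standard parabolic subgroups, that is, of block upper triangular subgroups of $G$. We denote by $\eta(P)\subseteq\{1,\dots,d-1\}$ the set of indices at which a block of $P$, other than the last, ends. Thus $P\subseteq Q$ if and only if $\eta(Q)\subseteq\eta(P)$. Put $\bar\eta(P)=\eta(P)\cup\{0,d\}$.

We identify $w\in W=S_d$ with the matrix $e_i\mapsto e_{w(i)}$, and put
\[
\alpha^w=w^{-1}\alpha w=\diag(\alpha_{w(1)},\dots,\alpha_{w(d)}),\qquad a^w=\exp\alpha^w .
\]
Call $w,w'$ equivalent if $\alpha^w$ and $\alpha^{w'}$ have the same multiset of entries in each block of $P$. The classes $[w]_P$ are the \emph{orientations}, and they form a set $W_{P,a}$. Let $\pi_P:\Lie(A)\to\Lie(A)$ replace each entry by the average over its block. For $\phi\in\Lie(A)^*$ define
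\[
h(P,a^w)=\sum_{(i,j)}(\alpha_{w(i)}-\alpha_{w(j)})^+,\qquad
(h-\phi)([w]_P)=h(P,a^w)-\phi(\pi_P(\alpha^w)),
\]
where $(i,j)$ runs over the positions in or above the diagonal blocks of $P$.

\subsection{Cusp neighborhoods}\label{sec:regions}
Let
\[
\Xbar=\coprod_{P\in\cP}e_\infty(P),\qquad e_\infty(G)=X,
\]
be the reductive Borel--Serre compactification, which is recalled in \S\ref{sec:rbs}. Let $\lambda_1(x)\leq\dots\leq\lambda_d(x)$ be the successive minima of $x\in X$, and put $\eta_k=\lambda_k/\lambda_{k+1}$. Approaching $e_\infty(P)$ means that $\eta_k\to0$ exactly for $k\in\eta(P)$.

For small $\delta>0$, let $\cusp_\delta(P)$ be the set of $x$ with $\{k:\eta_k(x)<\delta\}=\eta(P)$. For each $k\in\eta(P)$, such an $x$ has a unique $k$-dimensional rational subspace of least covolume (see \S\ref{sec:cusp}). We say that $x\in\cusp_\delta(P,[w]_P)$ if, for every $k\in\eta(P)$, this subspace is $\epsilon_0$-close to an $a$-invariant subspace with eigenvalues $e^{\alpha_{w(1)}},\dots,e^{\alpha_{w(k)}}$. Here $\epsilon_0>0$ is a fixed constant, small enough for these regions to be disjoint.\footnote{In~\cite{Mor} particular invariant subspaces are singled out along each orbit. By \cite[Proposition~3.17]{Mor} this changes the regions by a set of measure $O_a(1/|\log\delta|)$, which is smaller than the error in Theorem~\ref{thm:zero}.}

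\subsection{Results}
We prove the main theorem of~\cite{Mor}.

\begin{theorem}[{\cite[Theorem~1.1]{Mor}}]\label{thm:main}
Let $\epsilon>0$. There are open sets $U_P$, $P\in\cP$, which cover $\Xbar$, satisfy
\[
\overline{U_P}\cap e_\infty(Q)=\emptyset\qquad\text{whenever }P\not\subseteq Q,
\]
and have the following property. Given $a\in A$ and $\phi\in\Lie(A)^*$, the space $X$ can be partitioned into Borel sets $V_{P,[w]_P}\subseteq U_P$, where $P\in\cP$ and $[w]_P\in W_{P,a}$, such that every $a$-invariant probability measure $\mu$ on $X$ satisfies
\[
h_\mu(a)\leq\sum_{P\in\cP}\ \sum_{[w]_P\in W_{P,a}}\mu(V_{P,[w]_P})\,(h-\phi)([w]_P)+D_{a,\phi}\,\epsilon .
\]
The constant $D_{a,\phi}$ depends only on $a$ and $\phi$.
\end{theorem}

The proof gives slightly more. The partition does not depend on $\phi$, and one may take $D_{a,\phi}=(1+\|\phi\|)(1+\|\alpha\|)^2$. The other two theorems proved in the introduction's list of results in~\cite{Mor} follow in a few lines.

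\begin{theorem}[{\cite[Theorem~1.2]{Mor}}]\label{thm:limit}
If $a$-invariant probability measures $\mu_i$ on $X$ converge weakly to a probability measure $\nu$ on $\Xbar$, then for every $\phi\in\Lie(A)^*$,
\[
\limsup_{i\to\infty}h_{\mu_i}(a)\leq\sum_{P\in\cP}\nu(e_\infty(P))\max_{w\in W}\,(h-\phi)([w]_P).
\]
\end{theorem}

The cases $\nu(X)=0$ and $\nu(e_\infty(P))=1$ give the bounds on the entropy in the cusp, \cite[Corollaries~1.3 and~1.4]{Mor}.

\begin{theorem}[{\cite[Theorem~1.5]{Mor}}]\label{thm:zero}
For each $a\in A$ there is $C_a>0$ such that, for all small $\delta>0$ and all $a$-invariant probability measures $\mu$,
\[
h_\mu(a)\leq\sum_{P\in\cP}\ \sum_{[w]_P\in W_{P,a}}\mu(\cusp_\delta(P,[w]_P))\,h(P,a^w)+C_a|\log\delta|^{-1/2}.
\]
\end{theorem}

Mor derives these statements from an auxiliary estimate, \cite[Theorem~7.1]{Mor}, whose error term involves the parameters of his coding. We do not reprove that estimate. Its role is played here by Theorem~\ref{thm:bound}.

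\subsection{Conventions}
Implicit constants depend only on $d$, unless a subscript says otherwise. Throughout, $N$ is an integer which is large in terms of $d$ only, $\mu$ is an $a$-invariant probability measure, and
\[
R=N^2,\qquad b=a^N .
\]
For $g\in G$ put $\sz{g}=\log\max(\|g\|,\|g^{-1}\|)$, using the operator norm. This function is subadditive and proper, and $\sz{a^n}=|n|\,\|\alpha\|$. The map $g$ changes the logarithm of the volume on any subspace by at most $d\sz{g}$.

\section{Linear subspaces}\label{sec:flags}

A \emph{flag of type $P$} is a chain of subspaces of $\R^d$ whose set of dimensions is $\bar\eta(P)$. An example is the coordinate flag
\[
\cF_{P,w}=\{\Span(e_{w(1)},\dots,e_{w(k)}):k\in\bar\eta(P)\},
\]
whose stabilizer in $G$ is $wPw^{-1}$. Consider the compact set
\[
\Omega=\{u\in G:\ |u_{ij}|\leq e^{-N|\alpha_i-\alpha_j|}\text{ for all }i,j\}.
\]
For $u\in\Omega$, the matrices $u$, $bub^{-1}$ and $b^{-1}ub$ have determinant $1$ and entries in $[-1,1]$. Therefore
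\begin{equation}\label{eq:omega}
\sz{u},\ \sz{bub^{-1}},\ \sz{b^{-1}ub}\ll1\qquad(u\in\Omega).
\end{equation}

\begin{definition}
A flag of type $P$ is \emph{$w$-aligned} if it equals $u\cF_{P,w}$ for some $u\in\Omega$. It is \emph{aligned} if it is $w$-aligned for some $w\in W$.
\end{definition}

\begin{lemma}\label{lem:aligned}
For any flag $\cF$, there are at most $2N\cdot d!$ integers $n$ for which $a^n\cF$ is not aligned.
\end{lemma}

\begin{proof}
Write $\cF=g\cF_{P,\mathrm{id}}$ with $g$ invertible. For every $n$, Gaussian elimination with partial pivoting \cite[\S3.4]{GVL} gives
\[
a^ng=w_nl_nt_n,
\]
where $w_n\in W$, $l_n$ is lower unitriangular with entries in $[-1,1]$, and $t_n$ is upper triangular. Put $u_n=w_nl_nw_n^{-1}\in G$. Then $a^n\cF=u_n\cF_{P,w_n}$, and $u_n$ has entries in $[-1,1]$.

Fix $w$ and let $I_w=\{n:w_n=w\}$. For $m,n\in I_w$ and $c=(a^w)^{m-n}$ we have $l_mt_m=(cl_nc^{-1})(ct_n)$. Uniqueness of the $LU$ decomposition gives $l_m=cl_nc^{-1}$, that is, $u_m=a^{m-n}u_na^{n-m}$. Hence
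\[
|(u_n)_{ij}|\leq e^{-(m-n)(\alpha_i-\alpha_j)}\qquad(m,n\in I_w).
\]
All but at most $2N$ elements $n$ of $I_w$ admit both an $m\geq n+N$ and an $m\leq n-N$ in $I_w$. For these $n$ we get $u_n\in\Omega$.
\end{proof}

\section{The structure of the cusp}\label{sec:cusp}

\subsection{The shifted polygon}
A subspace $V$ is \emph{$x$-rational} if $x\cap V$ is a lattice in $V$. We write $\covol_x(V)$ for the covolume of this lattice, with $\covol_x(0)=1$. We need two classical facts. The first is the inequality
\begin{equation}\label{eq:submod}
\covol_x(V\cap V')\covol_x(V+V')\leq\covol_x(V)\covol_x(V')
\end{equation}
for $x$-rational $V,V'$; see \cite[Lemma~5.6]{EMM}. The second follows from Minkowski's second theorem and Hadamard's inequality:
\begin{equation}\label{eq:mink}
\min_{\dim V=k}\covol_x(V)\asymp\lambda_1(x)\cdots\lambda_k(x).
\end{equation}
The minimum is attained, since $\bigwedge^kx$ is discrete.

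For an $x$-rational subspace $V$ of dimension $k$, put
\[
\ell_x(V)=\log\covol_x(V)+Rk(d-k),
\]
and let $\ell^*_x(k)$ be the least value of $\ell_x$ in dimension $k$.

\begin{definition}
Let $f_x:[0,d]\to\R$ be the largest convex function with $f_x(k)\leq\ell_x^*(k)$ for $k=0,\dots,d$. Let $\cF(x)$ be the set of $x$-rational subspaces $V$ with $\ell_x(V)=f_x(\dim V)$.
\end{definition}

Since $|\ell_{gx}(gV)-\ell_x(V)|\leq d\sz{g}$ for all $V$, we have
\begin{equation}\label{eq:lip}
|f_{gx}-f_x|\leq d\sz{g}.
\end{equation}

\begin{lemma}\label{lem:nested}
If neither of the $x$-rational subspaces $V,V'$ contains the other, then
\[
\ell_x(V)+\ell_x(V')\geq f_x(\dim V)+f_x(\dim V')+2R .
\]
\end{lemma}

\begin{proof}
Let $V\cap V'$, $V$, $V'$ have dimensions $m$, $m+s$, $m+t$, so that $s,t\geq1$. By~\eqref{eq:submod} and the definition of $\ell_x$,
\begin{align*}
\ell_x(V)+\ell_x(V')&\geq\ell_x(V\cap V')+\ell_x(V+V')+2Rst\\
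&\geq f_x(m)+f_x(m+s+t)+2R .
\end{align*}
Convexity gives $f_x(m)+f_x(m+s+t)\geq f_x(m+s)+f_x(m+t)$.
\end{proof}

It follows that $\cF(x)$ is a flag, and that each of its members is the unique subspace of least covolume in its dimension. Let $P(x)\in\cP$ be its type. The graph of $f_x$ is the lower convex hull of the points $(k,\ell_x^*(k))$, so
\begin{equation}\label{eq:affine}
f_x\text{ is affine between consecutive elements of }\bar\eta(P(x)).
\end{equation}

\begin{lemma}\label{lem:stable}
If $\sz{g}<R/d$ and $P(gx)=P(x)$, then $\cF(gx)=g\cF(x)$.
\end{lemma}

\begin{proof}
Let $V\in\cF(x)$ and $gV'\in\cF(gx)$ have the same dimension $k$. By~\eqref{eq:lip},
\[
\ell_x(V')<\ell_{gx}(gV')+R=f_{gx}(k)+R<f_x(k)+2R .
\]
As $\ell_x(V)=f_x(k)$, Lemma~\ref{lem:nested} forces $V'=V$.
\end{proof}

The next lemma locates $x$ in the cusp.

\begin{lemma}\label{lem:gaps}
If $k\in\eta(P(x))$, then $\eta_k(x)<e^{-R}$. For the other $k\in\{1,\dots,d-1\}$ we have $\eta_k(x)>e^{-d^2R}$.
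\end{lemma}

\begin{proof}
Put $L(k)=\sum_{i\leq k}\log\lambda_i(x)$ and $\Delta L(k)=L(k+1)-2L(k)+L(k-1)$. Then $\Delta L(k)=-\log\eta_k(x)\geq0$. By~\eqref{eq:mink},
\[
L(k)=\ell_x^*(k)-Rk(d-k)+O(1).
\]
Let $k\in\eta(P(x))$. Since $\ell^*_x\geq f_x$ with equality at $k$, we have $\Delta\ell_x^*(k)\geq\Delta f_x(k)\geq0$. Hence $\Delta L(k)\geq2R-O(1)>R$.

Otherwise $i<k<j$ for consecutive elements $i,j$ of $\bar\eta(P(x))$. By~\eqref{eq:affine}, $L-f_x$ is convex on the integers of $[i,j]$. It is at most $O(1)$ at $i$ and $j$, hence throughout. It is also at least $-d^2R/4-O(1)$. Therefore $\Delta L(k)=\Delta(L-f_x)(k)\leq d^2R/2+O(1)<d^2R$.
\end{proof}

\subsection{Cusp regions}
Fix an ordering of $W$.

\begin{definition}
Let $Z_{P,w}$ be the set of $x\in X$ such that $P(x)=P$ and $w$ is the first element of $W$ for which $\cF(x)$ is $w$-aligned. Let $Z_\emptyset$ be the set of $x$ for which $\cF(x)$ is not aligned.
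\end{definition}

These sets form a partition $\xi$ of $X$ with $O(1)$ atoms. They are Borel, because $\Omega$ is compact and, for each of the countably many $\Z^d$-rational $V$, the condition $gV\in\cF(g\Gamma)$ is closed in $g$.

\begin{proposition}\label{prop:bad}
We have $\mu(Z_\emptyset)\ll\|\alpha\|/N$.
\end{proposition}

\begin{proof}
Let $M\geq1$ be an integer with $(M-1)\|\alpha\|<R/d$. Fix $x\in X$ and $P\in\cP$, and consider the times $0\leq n<M$ with $P(a^nx)=P$. By Lemma~\ref{lem:stable} there is a single flag $\cF$ such that $\cF(a^nx)=a^n\cF$ at all these times. By Lemma~\ref{lem:aligned}, $a^nx\in Z_\emptyset$ for only $O(N)$ of them. Summing over $P$ and integrating over $x$ gives $M\mu(Z_\emptyset)\ll N$. Take $M=\lceil R/(d\|\alpha\|)\rceil$, or let $M\to\infty$ if $\alpha=0$.
\end{proof}

\section{Including the linear functional}\label{sec:functional}

We now show that the linear functional contributes almost nothing on average. The flag $\cF(x)$, moved by $b$ or by $b^{-1}$, gives an upper bound for the polygon of $bx$ or of $b^{-1}x$. The two bounds have opposite signs, while the polygon does not move on average.

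\begin{proposition}\label{prop:drift}
We have
\[
\Bigl\|\sum_{P,w}\mu(Z_{P,w})\,\pi_P(\alpha^w)\Bigr\|\ll\frac1N+\|\alpha\|\,\mu(Z_\emptyset).
\]
\end{proposition}

\begin{proof}
For $\beta\in\Lie(A)$ put $\omega_k(\beta)=\beta_1+\dots+\beta_k$. Let $x\in Z_{P,w}$, and write $\cF(x)=u\cF_{P,w}$ with $u\in\Omega$. For $k\in\bar\eta(P)$, the $k$-dimensional member $V$ of $\cF(x)$ is represented by $uv$, where $v=e_{w(1)}\wedge\dots\wedge e_{w(k)}$. We have
\[
b^{\pm1}uv=e^{\pm N\omega_k(\alpha^w)}\,(b^{\pm1}ub^{\mp1})v .
\]
So~\eqref{eq:omega} gives $\ell_{b^{\pm1}x}(b^{\pm1}V)=\ell_x(V)\pm N\omega_k(\alpha^w)+O(1)$. Now $\ell_x(V)=f_x(k)$, $\ell_{b^{\pm1}x}(b^{\pm1}V)\geq f_{b^{\pm1}x}(k)$, and $\omega_k(\alpha^w)=\omega_k(\pi_P(\alpha^w))$ for $k\in\bar\eta(P)$. Therefore
\begin{equation}\label{eq:drift}
f_{b^{\pm1}x}(k)-f_x(k)\leq\pm N\omega_k(\pi_P(\alpha^w))+O(1).
\end{equation}
Between consecutive elements of $\bar\eta(P)$, the left-hand side is convex in $k$ by~\eqref{eq:affine}, and $\omega_k(\pi_P(\alpha^w))$ is affine in $k$. Hence~\eqref{eq:drift} holds for all $k=0,\dots,d$.

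By~\eqref{eq:lip}, the left-hand side of~\eqref{eq:drift} is bounded in absolute value by $dN\|\alpha\|$ on all of $X$. Its integral with respect to $\mu$ is zero. Indeed, by invariance this is so if $x\mapsto f_x(k)$ is truncated at $\pm T$. Truncation does not increase differences, so we may let $T\to\infty$ by dominated convergence. Integrating, we obtain for both signs
\[
0\leq\pm N\omega_k\Bigl(\sum_{P,w}\mu(Z_{P,w})\,\pi_P(\alpha^w)\Bigr)+O(1)+dN\|\alpha\|\,\mu(Z_\emptyset).
\]
The proposition follows, since $\omega_1,\dots,\omega_{d-1}$ form a basis of $\Lie(A)^*$.
\end{proof}

\section{The covering lemma}\label{sec:cover}

We count in $G$ rather than in $X$, so the injectivity radius plays no role. For $Z\subseteq X$, let $\tilde Z$ be its preimage in $G$. The \emph{ball} of radius $r$ about $g_0$ is the set $\{g:\sz{gg_0^{-1}}\leq r\}$.

Choose a maximal set $\{g_1,g_2,\dots\}\subset G$ with $\sz{g_ig_j^{-1}}>1$ for $i\neq j$, and assign each $g\in G$ to the first $g_i$ with $\sz{gg_i^{-1}}\leq1$. This divides $G$ into countably many Borel \emph{cells}, each contained in a ball of radius $1$. The balls of radius $1/2$ about the $g_i$ are disjoint. Comparing Haar measures, we see that a ball of radius $r$ meets $O_r(1)$ cells.

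\begin{lemma}[covering lemma]\label{lem:cover}
For any cell $C$, the set $b(C\cap\tilde Z_{P,w})$ meets $O(e^{Nh(P,a^w)})$ cells, and the set $bC$ meets $O(e^{Nh(G,a)})$ cells.
\end{lemma}

\begin{proof}
Put $P_w=wPw^{-1}$. For each $g\in C\cap\tilde Z_{P,w}$, write $\cF(g\Gamma)=u_g\cF_{P,w}$ with $u_g\in\Omega$. Fix one such element $g_0$. Since $\sz{gg_0^{-1}}\leq2<R/d$, Lemma~\ref{lem:stable} shows that $gg_0^{-1}$ maps $\cF(g_0\Gamma)$ to $\cF(g\Gamma)$. Thus
\[
p_g:=u_g^{-1}gg_0^{-1}u_{g_0}\in P_w,\qquad\text{and}\qquad\sz{p_g}\ll1\ \text{ by~\eqref{eq:omega}}.
\]

Let $B=\{p\in P_w:\sz{p}\leq1,\ \sz{bpb^{-1}}\leq1\}$. The Lie algebra of $P_w$ has a basis consisting of diagonal matrices and of the elementary matrices $E_{w(i)w(j)}$, for the off-diagonal positions $(i,j)$ of $P$. Conjugation by $b$ fixes the former and multiplies the latter by $e^{N(\alpha_{w(i)}-\alpha_{w(j)})}$. So $B$ contains the exponential of a small box about $0$, with sides $\asymp1$ in the diagonal directions and $\asymp e^{-N(\alpha_{w(i)}-\alpha_{w(j)})^+}$ in the others. Hence the right Haar measure of $B$ in $P_w$ is $\gg e^{-Nh(P,a^w)}$.

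Among the elements $p_g$, choose a maximal family $q_1,\dots,q_m$ for which the sets $Bq_i$ are disjoint. These sets lie in a fixed compact subset of $P_w$, so $m\ll e^{Nh(P,a^w)}$. By maximality, each $p_g$ lies in some $B^{-1}Bq_i$, and then
\[
bg=(bu_gb^{-1})\,(bp_gq_i^{-1}b^{-1})\cdot bq_iu_{g_0}^{-1}g_0 .
\]
Both factors in parentheses are bounded, by~\eqref{eq:omega} and the definition of $B$. Thus $b(C\cap\tilde Z_{P,w})$ is covered by $m$ balls of radius $O(1)$, which proves the first claim. For the second, run the same argument for all $g\in C$, with $P=G$ and $u_g=I$.
\end{proof}

\section{Proving the entropy bound}\label{sec:entropy}

The following form of Ruelle's inequality converts the covering lemma into a bound on entropy. It holds for any finite Borel partition $\xi$ of $X$.

\begin{lemma}\label{lem:ruelle}
Let $m_Z\geq1$, for $Z\in\xi$, be numbers such that $b(C\cap\tilde Z)$ meets at most $m_Z$ cells for every cell $C$. Then
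\[
h_\mu(b)\leq\log2+s,\qquad\text{where }s=\log|\xi|+\sum_{Z\in\xi}\mu(Z)\log m_Z .
\]
\end{lemma}

\begin{proof}
Let $x$ be a random point with law $\mu$, let $g\in G$ be its lift under a Borel section, and let $C_n$ be the cell containing $b^ng$. Given $C_n$ and the atom $Z\in\xi$ containing $b^nx$, there are at most $m_Z$ possibilities for $C_{n+1}$. As $b^nx$ has law $\mu$, we get $H(C_{n+1}\mid C_n)\leq s$. Hence
\begin{equation}\label{eq:cells}
H(C_n\mid C_0)\leq ns .
\end{equation}

It suffices to bound $h_\mu(b,\cQ)$ for partitions $\cQ=\{K_0,K_1,\dots,K_r\}$ of $X$ in which $K_1,\dots,K_r$ are compact. Indeed, given a finite Borel partition $\{Y_1,\dots,Y_r\}$, we can choose compact $K_i\subseteq Y_i$ with $\mu(K_0)$ arbitrarily small, and the entropy of $\{Y_i\}$ conditioned on $\cQ$ is at most $\mu(K_0)\log r$.

Call $y\in G$ \emph{small} if all entries of $y-I$ have absolute value at most $\rho$. Here $\rho>0$ is chosen so that $yK_i\cap K_{i'}=\emptyset$ for all small $y$ and all distinct $i,i'\geq1$. By compactness and right translation, there is $J$ such that every cell can be cut into at most $J$ Borel pieces, with $g'g^{-1}$ small for any $g,g'$ in the same piece.

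Suppose that $g,g'$ lie in the same piece, and so do $b^ng,b^ng'$. Each entry of $b^j(g'g^{-1}-I)b^{-j}$ is monotone in $j$ in absolute value. So $b^jg'g^{-1}b^{-j}$ is small for all $0\leq j\leq n$. Consequently, once the pieces containing $g$ and $b^ng$ are known, each $b^jx$ can lie in only two atoms of $\cQ$, namely $K_0$ and one other. With $\cQ_n=\bigvee_{j=0}^{n-1}b^{-j}\cQ$, we deduce from~\eqref{eq:cells} that
\[
H(\cQ_n\mid C_0)\leq ns+2\log J+n\log2 .
\]

It remains to remove $C_0$, whose entropy may be infinite. Given $\theta>0$, merge all but finitely many values of $C_0$ into one value of probability less than $\theta$, and call the resulting variable $C_0'$. Then
\[
H(\cQ_n)\leq H(C_0')+H(\cQ_n\mid C_0')\leq H(C_0')+H(\cQ_n\mid C_0)+\theta n\log|\cQ| .
\]
Divide by $n$, let $n\to\infty$, and then let $\theta\to0$.
\end{proof}

\begin{theorem}\label{thm:bound}
For every $\phi\in\Lie(A)^*$,
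\[
h_\mu(a)\leq\sum_{P,w}\mu(Z_{P,w})\,(h-\phi)([w]_P)+O\Bigl(\frac{(1+\|\phi\|)(1+\|\alpha\|)^2}{N}\Bigr).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:ruelle} to the partition of \S\ref{sec:cusp}, with the numbers $m_Z$ supplied by Lemma~\ref{lem:cover}. Since $h_\mu(b)=Nh_\mu(a)$, we get
\[
h_\mu(a)\leq\sum_{P,w}\mu(Z_{P,w})\,h(P,a^w)+\mu(Z_\emptyset)\,h(G,a)+O(1/N).
\]
Subtract the terms $\mu(Z_{P,w})\,\phi(\pi_P(\alpha^w))$, whose sum is controlled by Proposition~\ref{prop:drift}. Then use Proposition~\ref{prop:bad} and $h(G,a)\ll\|\alpha\|$.
\end{proof}

\section{Deducing the results}

\subsection{The reductive Borel--Serre compactification}\label{sec:rbs}
We recall what is needed from \cite[\S III.14]{BJ}, written for the quotient by $\Gamma$ on the right. Let $K=\SO(d)$, and let $Q=M_QA_QN_Q$ be the Langlands decomposition of $Q\in\cP$. Here $M_Q$ is block diagonal with blocks of determinant $\pm1$, $A_Q$ consists of the positive block scalar matrices, and $N_Q$ is the unipotent radical.

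The space $\Xbar$ is compact and metrizable, and $X$ is open and dense in it. A sequence in $X$ which converges to a point of $e_\infty(Q)$ can be written as
\[
x_n=m_ns_nv_n\Gamma,\qquad m_n\in KM_Q,\quad s_n\in A_Q,\quad v_n\in N_Q,
\]
where $m_n$ converges to some $m\in KM_Q$, and the ratio of each block of $s_n$ to the next one tends to $0$.

\begin{lemma}\label{lem:rbs}
Each $\eta_k$ extends continuously to $\Xbar$. For $z\in e_\infty(Q)$, we have $\eta_k(z)=0$ if and only if $k\in\eta(Q)$.
\end{lemma}

\begin{proof}
Let $x_n\to z$ be as above. As $N_Q/(N_Q\cap\Gamma)$ is compact, we may take the $v_n$ bounded. Then $s_nv_ns_n^{-1}\to I$, so $x_n=y_n\,ms_n\Z^d$ with $y_n\to I$. Up to a rotation, $ms_n\Z^d$ is an orthogonal sum of fixed lattices, one for each block, scaled by the blocks of $s_n$. For large $n$, its successive minima are those of the summands, listed block after block. So $\eta_k(x_n)$ tends to $0$ if $k\in\eta(Q)$, and to a positive limit otherwise. Thus $\eta_k$ has a limit along every sequence in $X$ which converges in $\Xbar$, and therefore it extends continuously.
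\end{proof}

Define open subsets of $\Xbar$, depending only on $N$, by
\[
U_P=\bigl\{z:\ \eta_k(z)<e^{-R}\text{ for }k\in\eta(P),\ \ \eta_k(z)>e^{-d^2R}\text{ for }k\notin\eta(P)\bigr\}.
\]
By Lemma~\ref{lem:gaps}, every $x\in X$ lies in $U_{P(x)}$.

\subsection{Proof of Theorem~\ref{thm:main}}
The sets $U_P$ cover $\Xbar$, since $z\in U_P$ when $\eta(P)=\{k:\eta_k(z)<e^{-R}\}$. On $\overline{U_P}$ we have $\eta_k>0$ for all $k\notin\eta(P)$. So if $\overline{U_P}$ meets $e_\infty(Q)$, then $\eta(Q)\subseteq\eta(P)$ by Lemma~\ref{lem:rbs}, that is, $P\subseteq Q$.

Given $a$, let $V_{P,[w]_P}$ be the union of the sets $Z_{P,w'}$ with $w'\in[w]_P$, and add each $x\in Z_\emptyset$ to $V_{P(x),[\mathrm{id}]_{P(x)}}$. This is a Borel partition of $X$ with $V_{P,[w]_P}\subseteq U_P$. By Proposition~\ref{prop:bad}, the added points change the sum in Theorem~\ref{thm:bound} by $O((1+\|\phi\|)\|\alpha\|^2/N)$. The total error is therefore at most $c\,(1+\|\phi\|)(1+\|\alpha\|)^2/N$, where $c$ depends only on $d$. It suffices to have chosen $N\geq c/\epsilon$. \qed

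\subsection{Proof of Theorem~\ref{thm:limit}}
Put $\kappa_P=\max_w(h-\phi)([w]_P)$. This is nonnegative, since $h(P,a^w)\geq0$ and $\sum_w\alpha^w=0$. As $Z_{P,w}\subseteq\overline{U_P}$, Theorem~\ref{thm:bound} and weak convergence give
\[
\limsup_{i\to\infty}h_{\mu_i}(a)\leq\sum_P\nu(\overline{U_P})\,\kappa_P+O_{a,\phi}(1/N).
\]
By Lemma~\ref{lem:rbs}, the indicator function of $\overline{U_P}$ converges pointwise to that of $e_\infty(P)$ as $N\to\infty$. The theorem follows by dominated convergence. \qed

\subsection{Proof of Theorem~\ref{thm:zero}}
Take $N=\lfloor|\log\delta|^{1/2}/d\rfloor$, so that $\delta\leq e^{-d^2R}$. Theorem~\ref{thm:bound} gives $h_\mu(a)\ll_a1$. So, by enlarging $C_a$, we may assume that $N$ is large in terms of $a$.

Let $x\in Z_{P,w}\cap\cusp_\delta(Q)$. Lemma~\ref{lem:gaps} gives $\eta(Q)\subseteq\eta(P)$, so $h(P,a^w)\leq h(Q,a^w)$. Write $\cF(x)=u\cF_{P,w}$ with $u\in\Omega$, and obtain $u'$ from $u$ by replacing the entries $u_{ij}$ with $\alpha_i\neq\alpha_j$ by zero. Then $u'$ commutes with $a$, and $\|u-u'\|\to0$ uniformly as $N\to\infty$. By~\eqref{eq:omega}, $u'$ is invertible and $\cF(x)$ is $\epsilon_0$-close to the $a$-invariant flag $u'\cF_{P,w}$, which has the same eigenvalues as $\cF_{P,w}$. Hence $x\in\cusp_\delta(Q,[w]_Q)$. It follows that
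\[
\sum_{P,w}\mu(Z_{P,w})\,h(P,a^w)\leq\sum_{Q}\sum_{[w]_Q}\mu(\cusp_\delta(Q,[w]_Q))\,h(Q,a^w),
\]
and Theorem~\ref{thm:bound} with $\phi=0$ completes the proof. \qed

\end{document}
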